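\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\def\eps{\varepsilon}
\def\D{\partial}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\title{\bf Universal Dispersive Stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
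In every dimension we construct a scalar self-adjoint elliptic operator $A$ of second order such that adding $iA$ to \emph{any} first order system with Lipschitz coefficients gives a Cauchy problem which is well posed in $L^2$. No hyperbolicity, symmetry, decay or Takeuchi--Mizohata condition is required. The coefficients of $A$ are periodic, independent of time, and arbitrarily close in a H\"older norm to those of $-\Delta$. The same operator stabilizes all quasilinear first order systems. On the line, the H\"older exponent can be any number below $1/2$ and no number above.
\end{abstract}

\section{Introduction}

Models of laser--plasma interaction \cite{CC} lead to systems of the form
\begin{equation}\label{1.1}
\D_t u+iAu+\sum_{j=1}^d B_j\,\D_j u=0,\qquad u(t,x)\in\CC^N,\quad x\in\RR^d,
\end{equation}
where $A$ is self-adjoint of second order and the first order part is not hyperbolic. M\'etivier and Rauch \cite{MR} showed that the conservative term $iA$ can make the Cauchy problem well posed, and named this effect \emph{dispersive stabilization}. It occurs, for instance, when $A={\rm diag}(\lambda_k)\Delta$ with distinct real $\lambda_k$ and the diagonal entries of the $B_j$ are real. Which first order systems can be stabilized by some $A$? If $A$ has constant coefficients, many cannot.

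\begin{exam}\label{ex1}
Solutions of
\begin{equation}\label{1.2}
\D_t u-i\D_x^2u+i\D_x u=0
\end{equation}
satisfy $|\hat u(t,\xi)|=e^{t\xi}|\hat u(0,\xi)|$, and this persists if $-\D_x^2$ is replaced by any real Fourier multiplier. For constant coefficient systems, the determinant of the amplification matrix shows that stabilization requires each ${\rm tr}\,B_j$ to be real.
\end{exam}

\begin{exam}\label{ex2}
The substitution $u=e^{x/2}v$ turns \eqref{1.2} into a conservative equation. On a bounded interval with Dirichlet conditions, \eqref{1.2} is therefore well posed. The amplification of a wave depends only on its net displacement. On the line the problem is ill posed because short waves travel arbitrarily far in a given time.
\end{exam}

We construct a nearly homogeneous medium which confines short waves as the walls do in Example~\ref{ex2}. It stabilizes every system.

\begin{theo}\label{thA}
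For each $d\ge1$ there is $\alpha>0$ with the following property. For every $\eps>0$ there are real $1$-periodic functions $a_j$, with $\|a_j-1\|_{C^\alpha(\RR)}<\eps$, such that for
$$
A=-\sum_{j=1}^d\D_j\,a_j(x_j)\,\D_j
$$
the Cauchy problem for \eqref{1.1} is well posed in $L^2(\RR^d)$, for all $N$ and all bounded Lipschitz complex matrices $B_j(t,x)$.
\end{theo}

\noindent
Some roughness is needed, and on the line we find the critical exponent.

\begin{theo}\label{thB}
When $d=1$, Theorem~$\ref{thA}$ holds for every $\alpha<1/2$. If $a$ is positive, periodic and of class $C^\alpha$ with $\alpha>1/2$, then the Cauchy problem for $\D_t-i\D_xa\D_x+b\,\D_x$ is ill posed in $L^2$ for every nonreal constant $b$.
\end{theo}

Section~\ref{s2} gives fuller statements, which include terms in $\D_j\overline u$ and quasilinear systems. We do not know the best exponent for $d\ge2$.

The proof has two parts. First we produce a H\"older coefficient for which the spectrum of $-\D_xa\D_x$ consists of very thin, widely separated clusters. We prescribe the spectrum and choose the operator at random on the isospectral torus. Its regularity follows from a concentration inequality for the Dirichlet eigenvalues. Second, we conjugate the generator of \eqref{1.1} to a skew-adjoint operator plus a bounded one. For $d\ge2$ no change of gauge removes the $B_j$, so the conjugation is built one cluster at a time. Its resonant terms are controlled by two sum rules.

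Conjugation to a normal form is the method of \cite{MR}, where the divisors are the differences of eigenvalues of the matrix $A(\xi)$. Here they are the spectral gaps of a scalar operator. Growing gaps have been used in this way in Floquet theory \cite{Ho}. We also borrow the time averages of \cite{HW}, the complex gauge of \cite{CT} and the comb domains of \cite{MO}.

For $\D_t-i\Delta+b(x)\cdot\nabla$, Takeuchi \cite{Ta} and Mizohata \cite{Mi} found that $L^2$ well-posedness requires the circulations of $\im b$ along segments to be bounded. Ichinose \cite{Ic} extended this condition to smooth metrics. The general nonlinear theory meets it by decay or summability hypotheses \cite{KPV,MMT}, and its failure causes ill-posedness and nonexistence \cite{Ch,JO,KO1}, even for the laser--plasma model \cite{KO2}. Theorem~\ref{thA} shows that an arbitrarily small H\"older perturbation of the metric can remove the condition entirely. H\"older coefficients which trap a lacunary sequence of modes are known as counterexamples to observability and to local smoothing \cite{CZ,BP}. Stabilization requires that all high frequencies be trapped. The closest idea we know is that of Hatano and Nelson \cite{HN}, who observed that localized states keep real energies under a weak constant imaginary drift.

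\section{Statement of the results}\label{s2}

Let $a$ be positive, H\"older continuous and $1$-periodic, and let $\theta\in[1,2]^d$. Define by their quadratic forms
$$
H=-\D_xa\D_x\ \text{ in }L^2(\RR),\qquad A=-\sum_j\theta_j\,\D_ja(x_j)\D_j\ \text{ in }L^2(\RR^d).
$$
They act componentwise on vectors. Let $\cD$ be the domain of $A$ and $\cD^*$ its dual. We study
\begin{equation}\label{lin}
\D_tu+iAu+\sum_j\big(B_j\D_ju+\widetilde B_j\D_j\overline u\big)=f,\qquad u|_{t=0}=h .
\end{equation}
For $u$ with values in $L^2$, the equation is understood in $\cD^*$. All the assumptions bear on $A$.

\begin{ass}\label{as1}
For some $p>1$ and $0<\eta<\min(1,p-1)$, the spectrum of $H$ is contained in a union of compact intervals $I_1<I_2<\cdots$ with midpoints $E_\nu$ such that
$$
E_\nu\approx\nu^{2p},\qquad {\rm dist}(I_\nu,I_{\nu+1})\gtrsim\nu^{2p-1-\eta},\qquad |I_\nu|=O(\nu^{-\infty}).
$$
\end{ass}

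\noindent In particular,
\begin{equation}\label{gap}
|E_\mu-E_\nu|\gtrsim\max(\mu,\nu)^{2p-2}\qquad(\mu\ne\nu).
\end{equation}

\begin{ass}\label{as2}
There is $c>0$ such that for all distinct multi-indices $(\mu_j)$ and $(\nu_j)$, with $n=\max\{\max(\mu_j,\nu_j):\mu_j\ne\nu_j\}$,
$$
\Big|\sum_j\theta_j(E_{\mu_j}-E_{\nu_j})\Big|\ \ge\ g_n:=c\,n^{2p-2d-6}.
$$
\end{ass}

\begin{rem}\label{generic}
Under Assumption~\ref{as1}, this holds for almost every $\theta$. For given $n$ there are at most $n^{2d}$ linear forms in $\theta$ to consider, each with a coefficient of size $\gtrsim n^{2p-2}$. The excluded set has measure $\lesssim c\sum n^{-4}$, and $c$ is arbitrary.
\end{rem}

\begin{theo}\label{medium}
Let $p>1$, $0<\alpha<1/(2p)$ and $\eps>0$. There is a $1$-periodic $a$, with $\|a-1\|_{C^\alpha}<\eps$, which satisfies Assumption~$\ref{as1}$ with this $p$.
\end{theo}

\begin{theo}\label{linear}
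There is a number $p(d)$ with the following property. Suppose that Assumption~$\ref{as1}$ holds and that either

\quad i) $p\ge p(d)$ and Assumption~$\ref{as2}$ holds, or

\quad ii) $d=1$ and $A=H$.

\noindent
Let $B_j,\widetilde B_j\in W^{1,\infty}([0,T]\times\RR^d)$. For $h\in L^2$ and $f\in L^1([0,T];L^2)$, problem \eqref{lin} has a unique solution $u\in C^0([0,T];L^2)$, and
\begin{equation}\label{est}
\|u(t)\|_{L^2}\le C\Big(\|h\|_{L^2}+\int_0^t\|f(t')\|_{L^2}\,dt'\Big).
\end{equation}
The constant depends only on $A$, $N$, and bounds for $T$ and the $W^{1,\infty}$ norms.
\end{theo}

With Remark~\ref{generic}, these two theorems give Theorem~\ref{thA} and the first half of Theorem~\ref{thB}. The second half is Proposition~\ref{converse}.

Consider next the quasilinear problem
\begin{equation}\label{nl}
\D_tu+iAu+\cB(u)u=f,\qquad u|_{t=0}=h,
\end{equation}
where $\cB(u)v=\sum_j\big(B_j(t,x,u)\D_jv+\widetilde B_j(t,x,u)\D_j\overline v\big)$. The matrices are smooth in $(t,x,\re u,\im u)$, and bounded with all their derivatives when $u$ is bounded. Put
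$$
\cX=L^2\cap L^\infty,\qquad \cY=\{v:\ v,\ \nabla v,\ Av\in\cX\}.
$$
Since $a$ is rough, high regularity is measured by time derivatives. As for boundary value problems \cite{RM}, this entails compatibility conditions. The equation determines recursively the formal derivatives $u_k=\D_t^ku|_{t=0}$. We call $h$ \emph{compatible} if $u_k\in\cY$ for $0\le k\le 2d+2$.

\begin{theo}\label{nonlinear}
Let $A$ be as in case i) of Theorem~$\ref{linear}$, and let $f\in C^\infty([0,1];\cX)$. The compatible data are dense in $L^2$. For each of them there are $T>0$ and a unique solution
$$
u\in C^0([0,T];L^2)\cap W^{1,\infty}([0,T]\times\RR^d)
$$
of \eqref{nl}. Solutions which are bounded in this space depend in a Lipschitz way on their data, for the $L^2$ norm.
\end{theo}

\section{The $L^2$ estimate}

We prove case i) of Theorem~\ref{linear}. Subsections \ref{ss1} and \ref{ss2} use only Assumption~\ref{as1}. Norms without subscript are $L^2$ norms or operator norms on $L^2$. Bounded $\RR$-linear terms in the equation are harmless, by Duhamel's formula and iteration.

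\subsection{Removal of the terms in $\overline u$}\label{ss1}

Let $\widetilde B=\sum\widetilde B_j\D_j$, let $A_\kappa=A+\kappa$ with $\kappa\ge1$, and set
$$
\Theta=-i\int_0^\infty e^{-sA_\kappa}\widetilde B\,e^{-sA_\kappa}\,ds,\qquad\text{so that}\qquad i(A_\kappa\Theta+\Theta A_\kappa)=\widetilde B .
$$
The operators $\widetilde BA_\kappa^{-1/2}$ and $A_\kappa^{-1/2}\widetilde B$ are bounded uniformly in $\kappa$, and $\int_0^\infty\|A_\kappa^{1/2}e^{-sA_\kappa}v\|^2ds=\frac12\|v\|^2$. Hence $A_\kappa^{1/2}\Theta$, $\Theta A_\kappa^{1/2}$ and $\D_t\Theta$ are bounded. Also $\Theta$ and $A_\kappa^{-1}\Theta A_\kappa=-\Theta-iA_\kappa^{-1}\widetilde B$ have norm $O(\kappa^{-1/2})$. For large $\kappa$, the map $u\mapsto w=u+\Theta\overline u$ is thus an automorphism of $L^2$ and of $\cD^*$. It transforms \eqref{lin} into
$$
\D_tw+iAw+\sum B_j\D_jw=f+\Theta\overline f+(\text{bounded operator})\,w ,
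$$
because the products of $\Theta$ with first order operators are bounded. From now on $\widetilde B_j=0$.

\subsection{Complex gauge and sum rules}\label{ss2}

Here we work on the line. Let $D=-i\D_x$, let $P_\nu$ be the spectral projector of $H$ for $I_\nu$, and put
$$
\Pi_n=\sum_{\nu\le n}P_\nu,\qquad X_\nu=(H-E_\nu)P_\nu,\qquad H_0=\sum E_\nu P_\nu .
$$
Then $H-H_0$ is bounded and $\|D\Pi_n\|\lesssim n^p$. Let $\psi(x)=\int_0^xdy/a(y)$. For an operator $M$ and real $\zeta$, write $M(\zeta)=e^{-i\zeta\psi}Me^{i\zeta\psi}$. In particular
\begin{equation}\label{Hz}
H(\zeta)=H+2\zeta D+\zeta^2/a
\end{equation}
on the domain of $H$, and this formula defines $H(\zeta)$ for complex $\zeta$. Let $\one_m$ be the indicator function of $[m,m+1)$. If $M(\zeta)$ extends holomorphically to $|\im\zeta|\le y$ with bounded values, then
\begin{equation}\label{decay}
\|\one_mM\one_{m'}\|\le C_y\,e^{-y\psi(1)|m-m'|}\max_\pm\|M(\pm iy)\|.
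\end{equation}

\begin{lem}\label{gauge}
Let $\rho_\nu=c^2\nu^{p-1-\eta}$ with $c$ small, and let $\nu$ be large. Then $P_\nu(\zeta)$ and $X_\nu(\zeta)$ extend holomorphically to $|\im\zeta|\le\rho_\nu$, with bounds independent of $\nu$. For $|t|\le1$, $(e^{itH}\Pi_\nu)(\zeta)$ extends to the same strip, with a bound depending only on $\nu$.
\end{lem}

\begin{proof}
Let $r_\nu=c\nu^{2p-1-\eta}$. On the circles $|z-E_\nu|=r_\nu$ and $|z|=E_\nu+r_\nu$, the resolvent $G=(z-H)^{-1}$ satisfies $\|G\|\lesssim1/r_\nu$ and $\|DG\|\lesssim\nu^p/r_\nu$. A Neumann series gives $\|(z-H(\zeta))^{-1}\|\lesssim1/r_\nu$ for $|\zeta|\le2\rho_\nu$. Real translations of $\zeta$ are unitary equivalences, so the bound holds for $|\im\zeta|\le2\rho_\nu$. Cauchy integrals over the circles give the extensions, with $\|P_\nu(\zeta)\|\lesssim1$ and $\|X_\nu(\zeta)\|\lesssim r_\nu$. For real $\zeta$ we have $\|X_\nu(\zeta)\|\le|I_\nu|$. By the three lines theorem, $\|X_\nu(\zeta)\|\lesssim(r_\nu|I_\nu|)^{1/2}\lesssim1$ for $|\im\zeta|\le\rho_\nu$.
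\end{proof}

The next lemma says that a cluster carries no mean current. Its second part is a form of the Thomas--Reiche--Kuhn sum rule.

\begin{lem}\label{sum}
For every matrix $B\in W^{1,\infty}(\RR)$, uniformly in $\nu$,
$$
\|P_\nu BDP_\nu\|\lesssim\|B\|_{W^{1,\infty}},\qquad
\Big\|\sum_{\mu\ne\nu}\frac{P_\nu DP_\mu DP_\nu}{E_\mu-E_\nu}\Big\|\lesssim1 .
$$
\end{lem}

\begin{proof}
We may take $\nu$ large. Let $\Psi=\int_0^xB/a$. By \eqref{decay}, the images under $P_\nu$ of compactly supported functions decay exponentially, together with their images under $H$. They are dense in the range of $P_\nu$. For two such functions, integration by parts gives
$$
-\big((2B\D_x+B')u,v\big)=(\Psi u,Hv)-(\Psi Hu,v)=\big([X_\nu,\Psi]u,v\big).
$$
In the block $\one_m[X_\nu,\Psi]\one_{m'}$ one can replace $\Psi$ by $\Psi-\Psi(m)$. By \eqref{decay} this block has norm $\lesssim\|B\|_{L^\infty}(1+|m-m'|)e^{-|m-m'|}$. The first bound follows.

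By Lemma~\ref{gauge} and Cauchy's estimate, the coefficient of $\zeta^2$ in $P_\nu X_\nu(\zeta)P_\nu$ is bounded. It equals
$$
\frac1{2\pi i}\oint_{|z-E_\nu|=r_\nu}(z-E_\nu)\,P_\nu\big(Ga^{-1}G+4\,GDGDG\big)P_\nu\,dz .
$$
The first term is $O(1)$. In the second, replace $G$ by $(z-H_0)^{-1}$, which differs from it by $O(r_\nu^{-2})$. The error is $O(\nu^{2p}r_\nu^{-2})=O(1)$. By residues, the resulting integral is $-4$ times the sum to be estimated.
\end{proof}

\subsection{Conjugation}

Return to $\RR^d$, with $p$ large. A superscript $j$ means that an operator on the line acts in the variable $x_j$, and $D_j=-i\D_j$. Set
$$
\Lambda=\sum_j\theta_jH_0^j,\qquad \tau_t(M)=e^{it\Lambda}Me^{-it\Lambda}.
$$
The difference $A-\Lambda$ is bounded.

\begin{lem}\label{comm}
For $B$ in a bounded subset of $W^{1,\infty}(\RR^d)$,
$$
\|[B,\Pi_n^j]\|+\|[B,P_n^j]\|\lesssim n^{4-p},\qquad \|\tau_t(B)-B\|\lesssim|t|^{\frac12-\frac2p}.
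$$
\end{lem}

\begin{proof}
One may treat each variable separately, since $\tau_t$ is a product of isometries. Let $\mu\ne\nu$ and $m=\max(\mu,\nu)$. The form of $[H,B]$ is $(aB'u,v')-(aB'u',v)$, so $\|P_\mu[H,B]P_\nu\|\lesssim m^p$. As $H-H_0$ is bounded, \eqref{gap} gives $\|P_\mu BP_\nu\|\lesssim m^{2-p}$. Summing over the pairs separated by $n$ proves the first bound. For the second, the block $(\mu,\nu)$ is multiplied by $e^{it\theta_j(E_\mu-E_\nu)}-1$, and $\sum_m m^{3-p}\min(1,|t|m^{2p})\lesssim|t|^{\frac12-\frac2p}$.
\end{proof}

\begin{prop}[Conjugation]\label{conj}
Assume case i) of Theorem~$\ref{linear}$. For $B=(B_1,\dots,B_d)$ in a given ball of $W^{1,\infty}(\RR^d)$, there are bounded operators $W$ and $R$ such that $W$ and $W^*$ are automorphisms of both $L^2$ and $\cD$, and
\begin{equation}\label{nf}
\Big(A+\sum B_jD_j\Big)W=W(\Lambda+R).
\end{equation}
The bounds are uniform on the ball. As operators on $L^2$, $W$ and $R$ are holomorphic in $B$, and $W$ is Lipschitz in $B$ for the $L^\infty$ norm.
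\end{prop}

\begin{proof}
We write $O_n(k)$ for an operator of norm $\lesssim n^{kp+m}$, where $m$ depends only on $d$. Finitely many exponents $m$ occur below. We choose $p(d)$ so large that every term $O_n(-1)$ has norm $\lesssim n^{-2}$ and that $g_n$ is increasing.

\smallskip
{\bf a) Averaging.} Fix $\chi\in C_0^\infty(-1,1)$ with $\chi(0)=1$, and write
$$
\chi(\Omega)=\int k_0(t)e^{it\Omega}dt,\qquad \frac{1-\chi(\Omega)}\Omega=\int k_1(t)e^{it\Omega}dt .
$$
The kernels are bounded and rapidly decreasing. For bounded $M$ define
$$
\cM_n(M)=\int k_0(t)\,\tau_{t/g_n}(M)\,dt,\qquad \cI_n(M)=\frac1{g_n}\int k_1(t)\,\tau_{t/g_n}(M)\,dt .
$$
On a block of $M$ joining two eigenvalues of $\Lambda$ with difference $\Omega$, $\cM_n$ is multiplication by $\chi(\Omega/g_n)$. We have
\begin{equation}\label{hom}
[\Lambda,\cI_n(M)]=M-\cM_n(M),\qquad \cI_n(M)=O_n(-2)\|M\|,
\end{equation}
and in particular $\cI_n(M)$ preserves $\cD$. Call $M$ \emph{nonresonant} if it is a sum of terms $P^j_\mu M'P^j_\nu$ with $\mu\ne\nu$ and $\max(\mu,\nu)=n$. By Assumption~\ref{as2}, $\cM_n(M)=0$ for such $M$. By Lemma~\ref{comm}, a bounded Lipschitz matrix $b$ can be taken out of the averages:
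\begin{equation}\label{module}
\begin{aligned}
\cM_n(bM)&=b\,\cM_n(M)+O_n(-1)\|M\|,\\
\cI_n(bM)&=b\,\cI_n(M)+O_n(-3)\|M\|.
\end{aligned}
\end{equation}
The same holds with $b$ on the right.

\smallskip
{\bf b) Truncated operators.} Put
$$
Q_n=\sum_j\big(P^j_nB_jD_j\Pi^j_{n-1}+\Pi^j_{n-1}B_jD_jP^j_n\big),\qquad S_n=\sum_{m\le n}Q_m,
$$
$$
F_n=\sum_{\substack{\mu,\nu\le n\\ \mu\ne\nu}}\frac{P_\nu DP_\mu DP_\nu}{E_\mu-E_\nu},\qquad Z_n=\sum_j\theta_j^{-1}B_j^2F_n^j,\qquad K_n=\Lambda+S_n+Z_n .
$$
The term $Z_n$ compensates for the failure of the second sum rule after truncation. By \eqref{gap}, $\|F_nP_\nu\|\lesssim\nu^3$. Thus $Q_n$ and $S_n$ are $O_n(1)$, and $Z_n=O_n(0)$. To conjugate $K_n$ to $K_{n-1}$, define
$$
V_n=-\cI_n(Q_n),\qquad Y_n=S_nV_n-V_nS_{n-1}+Z_n-Z_{n-1},
$$
$$
W_n={\rm Id}+V_n-\cI_n(Y_n).
$$
Then $V_n=O_n(-1)$, $Y_n=O_n(0)$ and $\cI_n(Y_n)=O_n(-2)$. These are linear or bilinear estimates in $B$ which use only its $L^\infty$ norm. Since $Q_n$ is nonresonant, \eqref{hom} gives
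\begin{equation}\label{Rn}
R_n:=K_nW_n-W_nK_{n-1}=\cM_n(Y_n)+O_n(-1).
\end{equation}

\smallskip
{\bf c) The resonant part.} We show that $\|\cM_n(Y_n)\|\lesssim n^{-2}$. Introduce the scalar operators
$$
q_n=P_nD\Pi_{n-1}+\Pi_{n-1}DP_n,\qquad s_n=\sum_{m\le n}q_m,\qquad v^j=-\cI_n(q_n^j).
$$
Lemma~\ref{comm} gives $Q_n=\sum B_jq_n^j+O_n(0)$ and $[B_k,q_n^j]=O_n(0)$. By summation, the same relations hold for $S_n$ and $s^j_n$. By \eqref{hom} and \eqref{module}, $V_n=\sum B_jv^j+O_n(-2)$ and $[B_k,v^j]=O_n(-2)$. Therefore
$$
Y_n=\sum_{j,k}\big(B_kB_j\,s_n^kv^j-B_jB_k\,v^js^k_{n-1}\big)+Z_n-Z_{n-1}+O_n(-1).
$$
For $k\ne j$, the products $s_n^kv^j$ and $v^js^k_{n-1}$ are nonresonant. Using \eqref{module} again,
$$
\cM_n(Y_n)=\sum_jB_j^2\,\cM_n\big(y^j+\theta_j^{-1}(F^j_n-F^j_{n-1})\big)+O_n(-1),
$$
where $y^j=s_n^jv^j-v^js^j_{n-1}$ acts in $x_j$ only. Drop the superscript. The nonzero blocks of $v$ are
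$$
P_\mu vP_\nu=-\frac{P_\mu DP_\nu}{\theta_j(E_\mu-E_\nu)},\qquad\mu\ne\nu,\quad\max(\mu,\nu)=n.
$$
Hence
$$
P_nyP_n=-\sum_{\mu<n}\frac{P_nDP_\mu DP_n}{\theta_j(E_\mu-E_n)},\qquad
P_\mu yP_\nu=-\frac{P_\mu DP_nDP_\nu}{\theta_j(E_n-E_\nu)}\quad(\mu,\nu<n).
$$
The diagonal blocks of $y$ thus cancel $\theta_j^{-1}(F_n-F_{n-1})$ exactly. The off-diagonal blocks with an index equal to $n$ are nonresonant. Any other off-diagonal block is annihilated by $\cM_n$ unless $|E_\mu-E_\nu|\le g_n$. In that case \eqref{gap} gives $\mu^p\nu^p\lesssim n^2g_n$, so the block has norm $\lesssim n^2g_n/n^{2p-2}\lesssim n^{-4}$. There are at most $n^2$ such blocks. This proves the claim, and $\|R_n\|\lesssim n^{-2}$.

\smallskip
{\bf d) Passage to the limit.} Fix $n_0$ so that $\sum_{n>n_0}\|W_n-{\rm Id}\|\le1/4$ on the ball. Let $U_n=W_n\cdots W_{n_0+1}$ and $U_{n_0}={\rm Id}$. By induction from \eqref{Rn},
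$$
K_nU_n=U_n\Big(K_{n_0}+\sum_{n_0<m\le n}U_m^{-1}R_mU_{m-1}\Big).
$$
The $U_n$ converge in norm to an invertible $W$. The bracket is $\Lambda$ plus an operator which converges in norm to some $R'$.

The operators $K_n-\Lambda$ and their adjoints are uniformly bounded from $H^1$ to $L^2$. This follows from Lemma~\ref{sum}, from $\|F_nP_\nu\|\lesssim\nu^3\le\nu^p$, and from
$$
S_n=\sum_j\Big(\Pi_n^jB_jD_j\Pi_n^j-\sum_{\nu\le n}P_\nu^jB_jD_jP_\nu^j\Big).
$$
Moreover $K_n-\Lambda$ converges strongly on $H^1$ to $K-\Lambda$, where
$$
K=\Lambda+\sum_j\Big(B_jD_j-\sum_\nu P_\nu^jB_jD_jP_\nu^j+\theta_j^{-1}B_j^2F_\infty^j\Big).
$$
By the two sum rules and orthogonality, $K$ differs from $A+\sum B_jD_j$ by a bounded operator.

Let $\varphi\in\cD$. Since $K_nU_n\varphi$ is bounded in $L^2$, $U_n\varphi$ is bounded in $\cD$, and so converges in $H^1$. Hence $W\varphi\in\cD$ and $KW\varphi=W(\Lambda+R')\varphi$. This gives \eqref{nf}. For large $\kappa$ it also gives $(K+\kappa)^{-1}W=W(\Lambda+R'+\kappa)^{-1}$. As $K$ and $K^*$ have domain $\cD$, this identity and its adjoint show that $W$ and $W^*$ are automorphisms of $\cD$. Holomorphy follows from uniform convergence, and the Lipschitz bound from the estimates in b).
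\end{proof}

\begin{proof}[Proof of Theorem~$\ref{linear}$, case i)]
Apply Proposition~\ref{conj} at each time. Then $W(t)$ is Lipschitz in $t$, and $W(t)^{\pm1}$ act boundedly on $\cD^*$. With $u=Ww$, the equation is equivalent to
\begin{equation}\label{red}
\D_tw+i\Lambda w+(iR+W^{-1}\D_tW)w=W^{-1}f .
\end{equation}
Here $\Lambda$ is self-adjoint and the remaining coefficient is bounded.
\end{proof}

\begin{rem}\label{smooth}
Suppose that $B_j,\widetilde B_j\in C^\infty([0,T];W^{1,\infty})$, that $h=0$, and that $f\in C^\infty([0,T];L^2)$ vanishes near $t=0$. Then $u\in C^\infty([0,T];L^2)$. Indeed $\Theta$, $W$ and all the bounded terms are then smooth in $t$, and the Volterra equation associated with \eqref{red} can be differentiated repeatedly.
\end{rem}

\section{Time derivatives and nonlinear existence}

Let $\ell=2d+2$ and $\cX_k=L^2\cap L^{q_k}$, where $q_\ell=2$ and
$$
\frac1{q_k}=\max\Big(0,\ \frac12-\frac{\ell-1-k}{2d}\Big),\qquad k<\ell.
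$$
The spaces increase with $k$, and $\cX_k=\cX$ for $k\le\ell/2$. The interior $W^{1,q}$ and Schauder estimates for divergence form operators with H\"older coefficients, summed over unit cubes, give
\begin{equation}\label{ell}
\|v\|_{\cX_k}+\|\nabla v\|_{\cX_k}\lesssim\|Av\|_{\cX_{k+1}}+\|v\|_{L^2}.
\end{equation}

\begin{proof}[Proof of Theorem~$\ref{nonlinear}$]
{\bf a)} The difference of two Lipschitz solutions $u,u'$ solves \eqref{lin}, with the coefficients of $\cB(u)$ and an additional source bounded pointwise by $C|u-u'|$. Estimate \eqref{est} and Gronwall's lemma give uniqueness, and Lipschitz dependence on $h$ and $f$.

\smallskip
{\bf b)} For compatible $h$, let $u^a=\sum_{k\le\ell}t^ku_k/k!$. The error $f^a=f-(\D_t+iA+\cB(u^a))u^a$ is smooth with values in $\cX$ and is $O(t^\ell)$. Cutting it off near $t=0$ gives approximations which are bounded in $C^\ell([0,1];\cX)$ and converge uniformly. The bounds below depend on $f^a$ only through this norm. By a), we may therefore assume that $f^a$ vanishes near $t=0$.

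We seek $u=u^a+v$ by iterating the map $w\mapsto v$ defined by
$$
\D_tv+iAv+\cB v=g:=f^a-\big(\cB-\cB(u^a)\big)u^a,\qquad \cB=\cB(u^a+w),\qquad v|_{t=0}=0 .
$$
This map preserves the functions of $C^\infty([0,T];\cY)$ which vanish near $t=0$. Indeed $v$ is smooth with values in $L^2$ by Remark~\ref{smooth}. Then $Av$ is smooth with values in $H^{-1}$, so $v$ is smooth with values in $H^1$, and \eqref{ell} applies repeatedly. Put
$$
[v]=\sup_{t\le T}\Big(\sum_{k\le\ell}\|\D_t^kv\|_{\cX_k}+\sum_{k<\ell}\|\nabla\D_t^kv\|_{\cX_k}\Big).
$$
Suppose $[w]\le1$ and let $L=1+[v]$. The coefficients of $\cB$ are bounded in $W^{1,\infty}$. In a product carrying at most $\ell$ time derivatives, all factors but one carry at most $\ell/2$ and are in $L^\infty$. Hence
$$
\|\D_t^k(\cB v-g)\|_{\cX_k}\lesssim L\quad(k<\ell),\qquad \|\D_t^\ell g-[\D_t^\ell,\cB]v\|\lesssim L .
$$
Estimate \eqref{est} gives $\|\D_t^\ell v\|\lesssim TL$. The other derivatives satisfy
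$$
A\D_t^kv=i\D_t^{k+1}v+i\D_t^k(\cB v-g),\qquad\|\D_t^kv\|\le TL .
$$
For $k=\ell-1$, the inequality $\|\nabla y\|^2\lesssim\|Ay\|\,\|y\|$ gives $\|\nabla\D_t^{\ell-1}v\|\lesssim\sqrt T\,L$. For $k\le\ell-2$, integration in time gives $\|\D_t^k(\cB v-g)\|_{\cX_{k+1}}\lesssim TL$. Descending induction on $k$ with \eqref{ell} now yields $[v]\lesssim\sqrt T\,(1+[v])$. So $[v]\le1$ if $T$ is small. By the argument of a), the map is a contraction for the norm of $C^0([0,T];L^2)$ when $T$ is small. The iterates starting from $w=0$ converge to the required solution.

\smallskip
{\bf c)} For density, let $z_k=(1-\eps\D_t)^ku|_{t=0}$. The $z_k$ and the $\eps^ku_k$ are related by an invertible triangular matrix independent of $\eps$. The recursion which defines $u_1,\dots,u_{\ell+1}$ is equivalent to
\begin{equation}\label{zk}
z_k=(1+i\eps A)^{-1}\Big(z_{k+1}-\eps(1-\eps\D_t)^k\big(\cB(u)u-f\big)\big|_{t=0}\Big),\qquad k\le\ell .
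\end{equation}
Use the norm $\|z\|_\cX+\sqrt\eps\|\nabla z\|_\cX$. The resolvent is bounded from $\cX$ to this norm, uniformly for $\eps\le1$. To see this, rescale to $\eps=1$, which decreases the H\"older seminorm of $a$, and combine the $L^2$ estimate with weight $e^{-c|x-x_0|}$ and the interior estimates. On bounded sets, the last term in the bracket and its Lipschitz constant are $O(\sqrt\eps)$ in $\cX$. Given $z_{\ell+1}=h_0\in\cX$, the contraction principle therefore solves \eqref{zk} for small $\eps$, with $z_0,\dots,z_\ell\in\cY$. The datum $z_0=(1+i\eps A)^{-\ell-1}h_0+O(\sqrt\eps)$ is compatible and tends to $h_0$ in $L^2$.
\end{proof}

\section{The threshold on the line}

\begin{proof}[Proof of Theorem~$\ref{linear}$, case ii)]
{\bf a)} We first show that for every $y>0$,
\begin{equation}\label{local}
\|\one_me^{itH}\one_{m'}\|\le C_y\,e^{-y|m-m'|},\qquad|t|\le1 .
\end{equation}
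Let $M_k=\sum e^{itE_\nu}e^{itX_\nu}P_\nu$, summed over $2^k\le\nu<2^{k+1}$, and let $\rho=\rho_{2^k}$. By Lemma~\ref{gauge}, $\|M_k(\zeta)\|\lesssim2^k$ for $|\im\zeta|\le\rho$, while $\|M_k(\zeta)\|\le1$ for real $\zeta$. The three lines theorem gives $\|M_k(\zeta)\|\lesssim1$ for $|\im\zeta|\le\rho/k$. For large $k$, Cauchy's estimate then gives
$$
\|M_k(\pm iy)-M_k\|\lesssim y\,k\,2^{-k(p-1-\eta)},
$$
which is summable. The $M_k$ act on orthogonal subspaces, so the partial sums of $\sum_{k\ge k_0}M_k(\pm iy)$ are bounded. The remaining part $e^{itH}\Pi_{2^{k_0}-1}$ is covered by Lemma~\ref{gauge} if $k_0$ is large. Now \eqref{decay} proves \eqref{local}.

\smallskip
{\bf b)} Let $u\in L^\infty([0,T];L^2)$ solve $\D_tu+iHu+B\D_xu=f$. It suffices to take $T\le1$. For $m\in\ZZ$ define the matrix $G_m(t,x)$ by
$$
a\,\D_xG_m=\tfrac i2\,G_mB,\qquad G_m(t,m)={\rm Id}.
$$
Since $a\D_xG_m$ is locally Lipschitz, $G_m^*$ preserves the compactly supported elements of $\cD$, and
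$$
(\D_t+iH)(G_mu)=G_mf+\big(\D_tG_m-i\D_x(a\D_xG_m)\big)u .
$$
The coefficients on the right are $O(e^{C|x-m|})$, and $G_m^{-1}$ is bounded on $[m,m+1]$. By \eqref{local}, Duhamel's formula holds for exponentially growing functions. With $y=C+1$ it yields
$$
\|\one_mu(t)\|\lesssim\sum_{m'}e^{-|m-m'|}\Big(\|\one_{m'}h\|+\int_0^t\big(\|\one_{m'}f\|+\|\one_{m'}u\|\big)dt'\Big).
$$
Taking $\ell^2$ norms and using Gronwall's lemma gives \eqref{est} and uniqueness. Each $\one_mu$ is continuous in time and $\sup_t\|\one_mu\|\in\ell^2$, so $u\in C^0([0,T];L^2)$. The same estimate holds for the backward adjoint problem, and existence follows by duality.
\end{proof}

For the converse, and for the next section, we use the Liouville variable. Set $z=\sqrt a$ and $ds=dx/z$, so that $H=-z^{-1}\D_sz\D_s$. Primes now denote $\D_s$. For $\im\lambda>0$, let $\gamma(\lambda)$ be the rate of exponential decay in $s$ of the Floquet solutions of $Hy=\lambda^2y$. It is positive, harmonic, and even in $\re\lambda$. For $\lambda=i\kappa$, let $y_\pm$ be the positive solutions which decay at $\pm\infty$. The functions $m_\pm=\mp y_\pm'/(\kappa y_\pm)$ are positive and periodic, and
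\begin{equation}\label{ric}
(zm_\pm)'=\pm\kappa z(m_\pm^2-1),\qquad\gamma(i\kappa)=\kappa\langle m_\pm\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the mean in $s$.

\begin{prop}\label{converse}
Let $a\in C^\alpha$ be positive and periodic, with $1/2<\alpha<1$, and let $b\in\CC\setminus\RR$. Then \eqref{est} fails for $\D_t+iH+b\D_x$, for every $T>0$.
\end{prop}

\begin{proof}
Write $m=m_+$ and let $\tilde z$ be a mollification of $z$ at scale $1/\kappa$. At an extremum of $zm/\tilde z$, \eqref{ric} gives $m-1/m=\tilde z'/(\kappa\tilde z)=O(\kappa^{-\alpha})$. Since $z/\tilde z=1+O(\kappa^{-\alpha})$, it follows that $m=1+O(\kappa^{-\alpha})$ everywhere. Averaging $(\log zm)'$ gives $\langle m\rangle=\langle1/m\rangle$, so
$$
\gamma(i\kappa)-\kappa=\frac\kappa2\Big\langle\frac{(m-1)^2}m\Big\rangle=O(\kappa^{1-2\alpha})\to0\qquad(\kappa\to\infty).
$$
By the Herglotz representation, $\omega=\gamma-\im\lambda$ is the Poisson integral of a nonnegative measure. For $y>0$, $\omega(i\kappa+iy)$ is a Poisson average of $\omega(\,\cdot+iy)$. As it tends to zero, $\liminf_{\xi\to+\infty}\omega(\xi+iy)=0$. Given $\sigma>0$, there are thus arbitrarily large $\xi$ with $\gamma(\xi+i\sigma/2)<\sigma\le\gamma(\xi+i\sigma)$. So there are points $\lambda$ with $\gamma(\lambda)=\sigma$ for which $E=\lambda^2$ has arbitrarily large imaginary part.

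Let $\zeta=b/2$, and choose $\sigma$ equal to the absolute value of the mean growth rate in $s$ of $|e^{i\zeta\psi}|$. For one of the two Floquet solutions $y$, the function $\varphi=e^{-i\zeta\psi}y$ has periodic modulus and solves $H(\zeta)\varphi=E\varphi$. Take $u=e^{-itE}\chi(\psi/L)\varphi$ with $\chi$ a cutoff and $L$ large. By \eqref{Hz}, the source $f=(\D_t+iH+b\D_x)u$ satisfies $\|f\|\lesssim\|u\|$, uniformly in $E$. Estimate \eqref{est} would give $e^{T\im E}\lesssim1+e^{T\im E}/\im E$, which is false.
\end{proof}

\section{Construction of the medium}

We prove Theorem~\ref{medium}. Fix $\alpha<\alpha'<1/(2p)$ and $0<\eta<p-1$ with $5\eta<1-2p\alpha'$. Define $\beta<1$ by $p\beta=p-1+\eta/2$. Let $\delta>0$ be small, let $\nu_0$ be large depending on $\delta$, and let $n>\nu_0$. Implicit constants do not depend on $\delta$, $\nu_0$ or $n$.

\subsection{The spectrum}

Put $b_\nu=\pi\lfloor\nu^p\rfloor$ and $h_\nu=\nu^{p-1}\log^2\nu$. Let $\Omega$ be the upper half plane minus the vertical slits from $\pm b_\nu$ to $\pm b_\nu+ih_\nu$, for $\nu_0\le\nu\le n$. Let $k(\lambda)$ be the conformal map of the upper half plane onto $\Omega$ with $k(0)=0$ and $k\sim\lambda$ at infinity. It preserves the imaginary axis. The slit at $b_\nu$ is the image of an interval $\Gamma_\nu=(\lambda_\nu^-,\lambda_\nu^+)$. Let $\Sigma=\RR\setminus\bigcup\pm\Gamma_\nu$. The function $\gamma=\im k$ extends by reflection to a positive harmonic function on $\CC\setminus\Sigma$. It vanishes on $\Sigma$, and
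\begin{equation}\label{gam}
\gamma\ge|\im\lambda|,\qquad\gamma\le h_\nu\ \text{ on }\Gamma_\nu .
\end{equation}

\begin{lem}\label{comb}
For $\nu_0\le\nu\le n$ and $\kappa\ge1$,
$$
\lambda_\nu^\pm\approx\nu^p,\qquad\nu^{p-1-\eta}\le|\Gamma_\nu|\le\pi h_\nu,\qquad0\le\gamma(i\kappa)-\kappa\le2\delta\kappa^\beta .
$$
For $\nu<n$ one has $\lambda_{\nu+1}^--\lambda_\nu^+\lesssim e^{-c\log^2\nu}$.
\end{lem}

\begin{proof}
The mean value property on the disc with diameter $\Gamma_\nu$ and \eqref{gam} give $|\Gamma_\nu|\le\pi h_\nu$.

The function $\im(k-\lambda(k))$ is bounded and harmonic in $\Omega$, with boundary values $\im k$. For $\nu_0$ large these are at most $\delta\,\re(-ik)^\beta$. Hence
\begin{equation}\label{maj}
0\le\im(k-\lambda(k))\le\delta|k|^\beta\qquad\text{in }\Omega .
\end{equation}
On the imaginary axis this gives the bound for $\gamma(i\kappa)$.

For $\nu_0$ large, $\Omega$ contains the right angled cone $\{\im k-h_\nu>|\re k-b_\nu|\}$. The function $\im\lambda$ is positive and harmonic there, so $y^{-2}\,\im\lambda(b_\nu+ih_\nu+iy)$ is nonincreasing in $y$. For $y=C\nu^{p\beta}$, \eqref{maj} gives $\im\lambda\ge y/2$. Put $k_*=b_\nu+ih_\nu+i\nu^{p-1}$ and $\lambda_*=\lambda(k_*)$. It follows that
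$$
\im\lambda_*\gtrsim\nu^{p-1-\eta/2}.
$$
The slits are $\approx\nu^{p-1}$ apart, so the slit at $b_\nu$ has harmonic measure $\gtrsim1$ at $k_*$. By conformal invariance, so does $\Gamma_\nu$ at $\lambda_*$. Therefore $|\Gamma_\nu|\gtrsim\im\lambda_*$, which proves the lower bound, and ${\rm dist}(\lambda_*,\Gamma_\nu)\lesssim h_\nu$.

By \eqref{maj} and the gradient estimate for positive harmonic functions, $|\lambda'(k)-1|\lesssim|k|^\beta/{\rm dist}(k,\D\Omega)$. Integrate from $ib_\nu$ to $b_\nu+ib_\nu$ and then down to $k_*$. This gives $|\lambda_*-k_*|\lesssim\nu^{p\beta}\log\nu$, so $\lambda_\nu^\pm\approx\nu^p$.

Finally, $[b_\nu,b_{\nu+1}]$ is the bottom of a channel of width $\approx\nu^{p-1}$ and depth $h_\nu$. Its harmonic measure at $k_*$ is $\lesssim e^{-c\log^2\nu}$. On $[\lambda_\nu^+,\lambda_\nu^++1]$ the Poisson kernel at $\lambda_*$ is $\gtrsim h_\nu^{-2}$. The last assertion follows, with a smaller $c$.
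\end{proof}

Let $\mathsf E=\{\lambda^2:\lambda\in\Sigma\}$. Its gaps are $J_j=(e_j^-,e_j^+)$, where $e^\pm_j=(\lambda_j^\pm)^2$ and $\nu_0\le j\le n$. Let $\omega_l$ be the bounded harmonic function on $\CC\setminus\mathsf E$ equal to $0$ on the part of $\mathsf E$ to the left of $J_l$ and to $1$ on the rest. The next estimate is of the type used by Benedicks \cite{Be}.

\begin{lem}\label{harm}
For $l\ne j$ and $E\in J_j$, one has $|\omega_l(E)-\omega_l(e_j^-)|\lesssim j^{2\eta}/|j-l|$.
\end{lem}

\begin{proof}
Let $\rho=\lambda_l^+-\lambda_j^+$ if $l>j$, and $\rho=\lambda_j^--\lambda_l^-$ if $l<j$. Adding the lengths of the gaps gives $\rho\gtrsim|j-l|\,j^{p-1-\eta}$. Consider the open square of center $\lambda_0\in\Gamma_j$ and side $2\rho$. The function $v(\lambda)=|\omega_l(\lambda^2)-\omega_l(e_j^-)|$ is harmonic off $\Sigma$, is at most $1$, and vanishes on the part of $\Sigma$ in the square. The function $\re(\lambda-\lambda_0)^2+2\rho\gamma(\lambda)$ is harmonic off $\Sigma$ and nonnegative on $\Sigma$. By \eqref{gam} it is at least $\rho^2$ on the sides of the square. The maximum principle gives $v(\lambda_0)\le2h_j/\rho$.
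\end{proof}

\subsection{A random point of the isospectral torus}

We use the following classical facts \cite{MO,MM,GH}. Because $b_\nu\in\pi\ZZ$, the set $\mathsf E$ is the spectrum of operators $-\D_s^2+V$ with $V$ real, smooth and $1$-periodic. The Floquet solutions at energy $\lambda^2$ have decay rate $\gamma(\lambda)$. These potentials form a torus, parametrized by the Dirichlet eigenvalues $\mu_j\in\overline J_j$, each with a choice of sheet on the curve $y^2=-E\prod(E-e_j^-)(E-e_j^+)$. The Abel map identifies this torus with a flat torus, on which translation in $s$ is a linear flow. If $\mu_j(s)$ are the Dirichlet eigenvalues of $V(s+\cdot)$, the Green function at energy $-\kappa^2$ satisfies
\begin{equation}\label{Phi}
\Phi_\kappa(s):=\log\big(2\kappa\,G(s,s;-\kappa^2)\big)=\sum_j\log\frac{\mu_j(s)+\kappa^2}{\sqrt{(e_j^-+\kappa^2)(e_j^++\kappa^2)}}.
\end{equation}

Choose $V$ according to Haar measure, which is invariant under translation in $s$. On the gaps, the forms $\omega_l'(E)dE$ are the restrictions of a basis of holomorphic differentials, and $\int_{J_j}d\omega_l=\delta_{jl}$. The Jacobian of the Abel map is a constant multiple of $\det(\omega_l'(\mu_j))$. This determinant has constant sign and integral $1$. It is therefore the probability density of $(\mu_j(s))_j$, for every $s$, and
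\begin{equation}\label{det}
\EE\prod_jf_j(\mu_j(s))=\det\Big(\int_{J_j}f_j\,d\omega_l\Big)_{j,l}.
\end{equation}
In particular $\mu_j(s)$ has law $d\omega_j$ on $J_j$.

\begin{lem}[Concentration]\label{conc}
Let $\sigma_\kappa=\delta\kappa^{-\alpha'}$. For all $s$ and all $\kappa\ge1$,
$$
\EE\exp\big(|\Phi_\kappa(s)|/\sigma_\kappa\big)\lesssim1.
$$
\end{lem}

\begin{proof}
Let $\phi(E)=\log(E+\kappa^2)$. By Lemma~\ref{comb}, its oscillation on $J_j$ is $\epsilon_j\lesssim j^ph_j/(j^{2p}+\kappa^2)$. For $\nu_0$ large,
\begin{equation}\label{var}
\sum_jj^{4\eta}\epsilon_j^2\le C\max(\nu_0,\kappa^{1/p})^{5\eta-1}\le\sigma_\kappa^2 .
\end{equation}
Put $t_j=\epsilon_j/\sigma_\kappa\le1$, and apply \eqref{det} with $f_j=\exp\big(\pm(\phi-\EE\phi(\mu_j))/\sigma_\kappa\big)$. The exponent has mean zero for $d\omega_j$, so the diagonal entries lie in $[1,1+t_j^2]$. For $l\ne j$, $\omega_l$ takes the same value at both ends of $J_j$. Integration by parts and Lemma~\ref{harm} bound the entry $(j,l)$ by $Ct_jj^{2\eta}/|j-l|$. Row $j$ thus has squared length at most $1+Cj^{4\eta}t_j^2$. By Hadamard's inequality and \eqref{var}, the determinant is bounded. This proves the lemma for $\Psi=\Phi_\kappa-\EE\Phi_\kappa$ in place of $\Phi_\kappa$.

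It remains to bound the mean. The bottom of $\mathsf E$ is $0$, so there is a positive periodic solution $y_0$ at energy $0$. Let $z=y_0^2$, normalized by $\langle z\rangle=1$. Multiplication by $y_0$ is a unitary equivalence from $-z^{-1}\D_sz\D_s$ in $L^2(z\,ds)$ to $-\D_s^2+V$. In the notation of \eqref{ric},
\begin{equation}\label{Phim}
e^{-\Phi_\kappa}=\tfrac12(m_++m_-).
\end{equation}
By stationarity and Lemma~\ref{comb}, $\EE e^{-\Phi_\kappa}=\gamma(i\kappa)/\kappa=1+O(\sigma_\kappa)$. Jensen's inequality gives $1\le\EE e^{-\Psi}\le C^{\sigma_\kappa}$. Hence $|\EE\Phi_\kappa|\lesssim\sigma_\kappa$.
\end{proof}

\subsection{H\"older regularity}

\begin{proof}[Proof of Theorem~$\ref{medium}$]
{\bf a)} Let $\kappa$ run through $1,2,4,\dots$, and set
$$
w_\kappa=\log z-\Phi_\kappa,\qquad f_\kappa=w_{2\kappa}-w_\kappa=\Phi_\kappa-\Phi_{2\kappa}.
$$
By \eqref{ric} and \eqref{Phim}, $w_\kappa'=\kappa(m_+-m_-)$. Thus $|w_\kappa'|\le2\kappa e^{-\Phi_\kappa}$, and $r=zw_\kappa'$ solves
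\begin{equation}\label{r}
r'=\frac{r^2}{2z}+2\kappa^2z\,(e^{-2\Phi_\kappa}-1).
\end{equation}
Apply $\sup F\le\int_0^1(F+|F'|)\,ds$ to $F=\exp(|f_\kappa|/4\sigma_\kappa)$. Lemma~\ref{conc} and the Cauchy--Schwarz inequality give $\EE\sup F\lesssim\kappa/\sigma_\kappa$. By Jensen's inequality, $\EE\|f_\kappa\|_{L^\infty}\lesssim\sigma_\kappa\log(\kappa/\sigma_\kappa)$. Since $\alpha<\alpha'$, there is a point of the torus at which
$$
\sum_\kappa\kappa^\alpha\|f_\kappa\|_{L^\infty}\lesssim\delta':=\delta\log(1/\delta).
$$
Fix this point. The sum \eqref{Phi} is finite, so $\Phi_\kappa\to0$ uniformly as $\kappa\to\infty$. Therefore
$$
\|\Phi_\kappa\|_{L^\infty}\lesssim\delta'\kappa^{-\alpha},\qquad\log z=w_1+\sum_\kappa f_\kappa .
$$

{\bf b)} Since $\log z=w_1+\Phi_1$, $|w_1'|\lesssim1$ and $\langle z\rangle=1$, we have $z\approx1$. Evaluating \eqref{r} at a maximum of $|r|$ gives $\|r\|^2_{L^\infty}\lesssim\delta'\kappa^{2-\alpha}$. Then \eqref{r} gives $\|r'\|_{L^\infty}\lesssim\delta'\kappa^{2-\alpha}$. For $\kappa=1$ this implies $|w_1'|\lesssim\delta'$, because $r$ vanishes somewhere. For every $\kappa$ we obtain
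$$
|f_\kappa|\lesssim\delta'\kappa^{-\alpha},\qquad|(zf_\kappa')'|\lesssim\delta'\kappa^{2-\alpha}.
$$
Landau's inequality in the variable $\int ds/z$ gives $|f_\kappa'|\lesssim\delta'\kappa^{1-\alpha}$. Summing the dyadic series, $\|z-1\|_{C^\alpha}\lesssim\delta'$.

\smallskip
{\bf c)} Define $a_n(x)=z(s)^2$, where $x=\int_0^sz$. Then $a_n$ is $1$-periodic, $\|a_n-1\|_{C^\alpha}\lesssim\delta'$ uniformly in $n$, and $-\D_xa_n\D_x$ has spectrum $\mathsf E$. Let $n\to\infty$ along a subsequence for which $a_n$ converges uniformly to a function $a$ and each endpoint $e_j^\pm$ converges. For small $\delta$ we have $\|a-1\|_{C^\alpha}<\eps$. Uniform convergence of the coefficients implies norm resolvent convergence, so the spectrum of $H$ avoids all the limiting gaps. By Lemma~\ref{comb}, the complementary intervals in $[0,\infty)$, numbered from $1$, satisfy Assumption~\ref{as1}.
\end{proof}

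\end{document}
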